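\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\tw}[1]{\langle #1 \rangle}

\begin{document}

\title[Mukai's conjecture in abelian varieties]{Mukai's conjecture on syzygies for subvarieties of polarized abelian varieties}
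\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Mukai's conjecture on the syzygies of adjoint bundles for every
smooth subvariety $X$ of a polarized complex abelian variety, with a bound
independent of the dimension. If $A$ is the restricted polarization and $B$
is nef, then $K_X+(p+3)A+B$ satisfies property $N_p$, and the section ring of
$K_X+4A+B$ is Koszul. Both bounds are optimal. If $X$ is of general type, then
already $K_X+(p+2)A$ satisfies $N_p$. The results hold more generally for
unramified morphisms to abelian varieties. The main tool is a positivity
property of $\mathbb{Q}$-twisted complexes which passes from a vector bundle
to the kernel bundle of its adjoint twist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $L$ be an ample line bundle on a smooth complex projective variety $X$
of dimension $n$. The syzygies of the section ring
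$R(L)=\bigoplus_{h\ge 0}H^0(X,L^h)$ are measured by the Koszul cohomology
groups
\begin{align*}
K_{p,q}(X,L)=\Tor_p^{\Sym H^0(L)}(R(L),\mathbb{C})_{p+q}.
\end{align*}
One says that $L$ satisfies \textit{property $N_p$} if $K_{i,q}(X,L)=0$ for
$0\le i\le p$ and $q\ge 2$. Thus $N_0$ means that $L$ defines a projectively
normal embedding, and $N_1$ means in addition that the ideal of the image is
generated by quadrics. Green~\cite{Gr} proved that $N_p$ holds on a curve once
$\deg L\ge \deg K_X+p+3$. Mukai proposed an analogue for surfaces, whose
extension to any dimension reads as follows (see~\cite[Section~4]{EL},
\cite{CP}).

\begin{conj}[Mukai]\label{conj:Mukai}
For $A$ ample and $B$ nef on $X$, the line bundle
$\omega_X\otimes A^{n+2+p}\otimes B$ satisfies $N_p$.
\end{conj}

Ein and Lazarsfeld~\cite{EL} proved this when $A$ is very ample. The main
positive result in which $A$ may have base points is Pareschi's
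theorem~\cite{Pa2}, conjectured by Lazarsfeld: on an abelian variety,
$A^{p+3}$ satisfies $N_p$. On the other hand, Caucci and Park~\cite{CP}
recently found counterexamples to Conjecture~\ref{conj:Mukai} in every
dimension $n\ge 2$. So the problem is now to determine the pairs $(X,A)$ for
which it holds.

In this paper we settle it for all smooth subvarieties of abelian varieties
with the induced polarization. It turns out that the constant $p+3$ of Green
and Pareschi works in every dimension and codimension. We allow unramified
morphisms in place of embeddings. Note that $X$ admits an unramified morphism
to an abelian variety if and only if $\Omega_X$ is globally generated.

\begin{thm}\label{thm:intro}
Let $a\colon X\to Y$ be an unramified morphism from a smooth projective
variety to an abelian variety, for example a closed embedding. Let $A$ be an
ample line bundle on $Y$, let $B$ be a nef line bundle on $X$, and let
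$p\ge 0$.
\begin{enumerate}[(i)]
\item The line bundle $\omega_X\otimes a^*A^{p+3}\otimes B$ satisfies $N_p$.
In particular, Conjecture~\ref{conj:Mukai} holds for $(X,a^*A)$.
\item The section ring of $\omega_X\otimes a^*A^{4}\otimes B$ is Koszul.
\item If $X$ is of general type, then $\omega_X\otimes a^*A^{p+2}$
satisfies $N_p$.
\end{enumerate}
\end{thm}

The exponents in (i) and (ii) are optimal in every dimension, and so is the
exponent in (iii) for $p=0$. The assumption that the polarization comes from
$Y$ cannot be dropped, since the surface of Caucci and Park lies in an abelian
3-fold. We do not treat ramified morphisms.

\subsection{Basepoint-freeness thresholds}
Let $\ell\in\NS(Y)_{\mathbb{Q}}$ be an ample class, and let $I_0$ be the ideal
sheaf of the origin. Jiang and Pareschi~\cite[Section~8]{JP} introduced the
\textit{basepoint-freeness threshold}
\begin{align}\label{def:beta}
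\beta(\ell)=\inf\{x\in\mathbb{Q}_{>0} : I_0\tw{x\ell}\mbox{ is acyclic}\}.
\end{align}
Here acyclicity of a $\mathbb{Q}$-twisted sheaf is the condition usually called
$\mathrm{IT}(0)$, which we recall in Definition~\ref{defi:acyclic}. By
definition $\beta(m\ell)=\beta(\ell)/m$, and it is shown in
\cite[Section~8]{JP} that
\begin{align}\label{beta:le1}
\beta(c_1(A))\le 1\quad\mbox{for every ample line bundle $A$ on $Y$.}
\end{align}
Caucci~\cite{Ca} refined Pareschi's theorem by proving that an ample line
bundle on $Y$ satisfies $N_p$ if its threshold is less than $1/(p+2)$.

\subsection{Syzygies of adjoint bundles}
Our main result says that the number $\beta(\ell)$ controls the adjoint
syzygies of all smooth subvarieties of $Y$ at once. Theorem~\ref{thm:intro}
is a special case.

\begin{thm}\label{thm:main}
Let $a\colon X\to Y$ be as in Theorem~\ref{thm:intro}, and let
$\ell\in\NS(Y)_{\mathbb{Q}}$ be ample. Let $D$ be a line bundle on $X$ such
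that $c_1(D)-a^*\ell$ is nef, and set $L=\omega_X\otimes D$.
\begin{enumerate}[(i)]
\item For $p\ge 0$ and $q\ge 2$, we have
\begin{align*}
K_{p,q}(X,L)=0\quad\mbox{if}\quad \beta(\ell)<\frac{q-1}{p+q}.
\end{align*}
In particular, $L$ satisfies $N_p$ if $\beta(\ell)<1/(p+2)$.
\item If $\beta(\ell)\le 1/4$, then $R(L)$ is Koszul.
\item Suppose that $X$ is of general type, and that $D=a^*H$ for a line bundle
$H$ of class $\ell$. Then $L$ satisfies $N_p$ if $\beta(\ell)\le 1/(p+2)$.
\end{enumerate}
\end{thm}

Let us outline the proof. For a globally generated vector bundle $F$, we write
\begin{align*}
M_F=\ker\left(H^0(X,F)\otimes\oO_X\to F\right).
\end{align*}
We need vanishing theorems for the tensor powers of $M_L$. On $Y$, acyclicity
is preserved by tensor products, so one can treat one factor at a time. This
does not apply directly on $X$, because tensor products over $\oO_X$ and
derived tensor products over $\oO_Y$ differ by the exterior powers of the
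conormal bundle $\nN^{\vee}$, and these are negative.

The difficulty is resolved by the identity $\det\nN=\omega_X$. Each copy of
$M_L$ brings its own copy of $\omega_X$, which turns $\wedge^k\nN^{\vee}$ into
an exterior power of the globally generated bundle $\nN$. The homological
shift by $k$ is then exactly what the Le Potier-Sommese vanishing theorem
requires. We build these error terms into a notion of
\textit{semipositivity} for $\mathbb{Q}$-twisted complexes on $X$, and show
that it is inherited, with an explicit change of twist, under the operation
\begin{align}\label{intro:op}
E\leadsto M_{\omega_X\otimes E}.
\end{align}
One application of (\ref{intro:op}) gives (i), and iterating it gives (ii).
For (iii) we also use the $M$-regularity of $a_*\omega_X$.

\subsection{Relation to the existing works}
When $X=Y$, Theorem~\ref{thm:intro} (i) and (ii) are the theorems of
Pareschi~\cite{Pa2} and Kempf~\cite{Ke}, and Theorem~\ref{thm:main} (i) is due
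to Caucci~\cite{Ca}. Boundary cases on $Y$ were studied by
Pareschi-Popa~\cite{PP2} and Ito~\cite{Ito}, using the $M$-regularity of twists
of $I_0$. In Theorem~\ref{thm:intro} (iii) the extra positivity comes instead
from $X$, and there is no condition on $A$.

For a proper subvariety $X\subset Y$, the general results known to us give
bounds which grow with $n$. Since $A^3$ is very ample, \cite{EL} applies to
$\omega_X\otimes a^*A^{m}\otimes B$ with $m=3(n+1+p)$. Since $A^2$ is globally
generated, the theorem of Bangere and Lacini~\cite{BL} applies with
$m=2(n+1+p)$ and $B$ trivial. Neither reaches the bound in
Conjecture~\ref{conj:Mukai}.

The formalism of Section~\ref{sec:abelian} adapts ideas of \cite{PP3},
\cite{JP}, \cite{Ca}, \cite{Ito} to complexes. The use of the difference map on
$Y\times Y$ to study syzygies appears in~\cite{LPP}. The idea of controlling
conormal terms by the Le Potier-Sommese theorem is due to Ein and
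Lazarsfeld~\cite{EL}, who used it for subvarieties of projective spaces. What
is new here is Theorem~\ref{thm:inherit}, which combines the two methods
without any loss in the constants, and the argument in the general type case.

\subsection{Plan of the paper}
Section~\ref{sec:abelian} contains the facts on twisted complexes on abelian
varieties that we need. In Section~\ref{sec:semipos} we define semipositivity
and study it under the operation (\ref{intro:op}). Theorems~\ref{thm:intro}
and~\ref{thm:main} are proved in Section~\ref{sec:syz}.
Section~\ref{sec:exam} gives an application to subvarieties of small
codimension, and the examples showing sharpness.

\subsection{Notations and conventions}
We work over $\mathbb{C}$. The variety $X$ is connected and of positive
dimension. We write $D^b(X)$ for the bounded derived category of coherent
sheaves, and $\hH^i$ for cohomology sheaves. \textit{All pull-backs,
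push-forwards and tensor products are derived.} The abelian variety $Y$ has
dimension $g$, and $\widehat{Y}=\Pic^0(Y)$ is its dual. We denote by
$p_1,p_2\colon Y\times Y\to Y$ the projections, and set $\delta=p_1-p_2$. The
ideal sheaf and the structure sheaf of a point $y\in Y$ are denoted by $I_y$
and $\mathbb{C}_y$. An ample class $\ell\in\NS(Y)_{\mathbb{Q}}$ is fixed, and
we write $\beta=\beta(\ell)$.

\section{Acyclic twisted complexes on abelian varieties}\label{sec:abelian}
This section concerns only the ambient variety $Y$. The statements are
variants of known results for sheaves. We include proofs, since we apply them
to complexes.

\subsection{Twisted complexes}
A \textit{twisted complex} on $Y$ is a pair $F\tw{\xi}$ with $F\in D^b(Y)$ and
$\xi\in\NS(Y)_{\mathbb{Q}}$. We identify $F$ with $F\tw{0}$, and set
\begin{align*}
F\tw{\xi}\otimes G\tw{\eta}=(F\otimes G)\tw{\xi+\eta}.
\end{align*}

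\begin{defi}\label{defi:acyclic}
Let $\pi\colon Y'\to Y$ be an isogeny such that $\pi^*\xi$ is integral. We say
that $F\tw{\xi}$ is \textit{acyclic} if
\begin{align*}
H^i(Y',\pi^*F\otimes P)=0
\end{align*}
for all $i>0$ and all line bundles $P$ of class $\pi^*\xi$.
\end{defi}

No condition is imposed in negative degrees. The definition does not depend on
$\pi$. Indeed any two isogenies are dominated by a third, and for a further
isogeny $\rho\colon Y''\to Y'$, the map $\rho^*$ is surjective on $\Pic^0$ and
$\rho_*\oO_{Y''}$ is the direct sum of the line bundles in its kernel.

The following properties are immediate.
\begin{itemize}
\item For a fixed twist, acyclicity is preserved by extensions, direct
summands and translations.
\item If $P$ is a line bundle, then $F\tw{\xi}$ is acyclic if and only if
$F\tw{\xi}\otimes P\tw{-c_1(P)}$ is.
\item The sheaf $\mathbb{C}_y$ is acyclic, and so is $\oO_Y\tw{\epsilon}$ for
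every ample $\epsilon\in\NS(Y)_{\mathbb{Q}}$.
\item An exterior product of acyclic twisted complexes is acyclic, by the
K\"unneth formula.
\end{itemize}

\subsection{Tensor products}
Let $S\colon D^b(Y)\to D^b(\widehat{Y})$ be the Fourier-Mukai transform. The
derived fiber of $SF$ at $\alpha$ is $\RG(F\otimes\alpha)$. Hence by Nakayama's
lemma, for any integer $k$,
\begin{align}\label{nakayama}
\hH^i(SF)=0\ \mbox{ for } i>k\quad\Longleftrightarrow\quad
H^i(F\otimes\alpha)=0\ \mbox{ for } i>k,\ \alpha\in\widehat{Y}.
\end{align}
By~\cite[(3.7)]{Mu}, the object $S(F\otimes G)$ is the Pontryagin product of
$SF$ and $SG$, shifted by $g$. Taking the fiber at the origin gives
\begin{align}\label{parseval}
H^i(Y,F\otimes G)\cong H^{i+g}(\widehat{Y},SF\otimes(-1)^*SG).
\end{align}
The next lemma is a form of the preservation of vanishing of Pareschi and
Popa~\cite{PP3}.

\begin{lem}\label{lem:tensor}
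Let $\varphi\colon Z\to Y$ be a homomorphism of abelian varieties. If
$F\tw{\xi}$ is acyclic on $Y$ and $G\tw{\eta}$ is acyclic on $Z$, then
$(\varphi^*F\otimes G)\tw{\varphi^*\xi+\eta}$ is acyclic. In particular, a
tensor product of acyclic twisted complexes on $Y$ is acyclic.
\end{lem}
\begin{proof}
Multiplication by an integer commutes with $\varphi$. After pulling back by a
suitable one and absorbing line bundles into $F$ and $G$, we may assume that
$\xi=0$ and $\eta=0$. For $\alpha\in\Pic^0(Z)$, set
$G_{\alpha}=\varphi_*(G\otimes\alpha)$. By the projection formula,
$G_{\alpha}$ is acyclic and
\begin{align*}
H^i(Z,\varphi^*F\otimes G\otimes\alpha)\cong H^i(Y,F\otimes G_{\alpha}).
\end{align*}
By (\ref{nakayama}), the complex $SF\otimes(-1)^*SG_{\alpha}$ has no cohomology
sheaves in positive degrees. So its hypercohomology vanishes in degrees greater
than $g$, and we conclude by (\ref{parseval}).
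\end{proof}

In particular, acyclicity is preserved if we add to the twist the pull-back of
an ample class by a homomorphism. It follows that $I_y\tw{x\ell}$ is acyclic
for all $y\in Y$ and all rational $x>\beta$.

\subsection{Evaluation complexes}
For $F\in D^b(Y)$, we define
\begin{align*}
J_F=p_{2*}(p_1^*F\otimes I_{\Delta_Y}).
\end{align*}
It fits into a distinguished triangle
\begin{align}\label{tri:J}
J_F\to\RG(F)\otimes\oO_Y\to F.
\end{align}
For $F$ an ample line bundle, the following estimate is contained in
\cite[Section~8]{JP}. See also~\cite{Ito}.

\begin{lem}\label{lem:J}
Let $s,t\in\mathbb{Q}_{>0}$ satisfy $\beta\cdot(1/s+1/t)<1$. If
$F\tw{-s\ell}$ is acyclic, then $J_F\tw{t\ell}$ is acyclic.
\end{lem}
\begin{proof}
Choose a rational number $0<u<t$ such that $x=su/(s+u)$ is greater than
$\beta$. Let $b>0$ be an integer with $bs,bu\in\mathbb{Z}$, and consider the
homomorphism $\sigma=bs\,p_1+bu\,p_2$. By the theorem of the cube,
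$\varphi^*\ell$ is a quadratic function of the homomorphism $\varphi$. This
gives the identity
\begin{align}\label{quadratic}
s\,p_1^*\ell+u\,p_2^*\ell
=x\,\delta^*\ell+\frac{1}{b^2(s+u)}\,\sigma^*\ell.
\end{align}
The exterior product of $F\tw{-s\ell}$ and $\oO_Y\tw{(t-u)\ell}$ is acyclic on
$Y\times Y$. We tensor it with the pull-back of $I_0\tw{x\ell}$ by $\delta$,
and then with the pull-back of $\oO_Y\tw{\ell/(b^2(s+u))}$ by $\sigma$. Since
$\delta$ is flat, $\delta^*I_0=I_{\Delta_Y}$. So Lemma~\ref{lem:tensor} and
(\ref{quadratic}) show that
\begin{align*}
(p_1^*F\otimes I_{\Delta_Y})\tw{t\,p_2^*\ell}
\end{align*}
is acyclic. We test this on an isogeny $\mathrm{id}\times\pi$ with
$\pi^*(t\ell)$ integral. The lemma then follows from flat base change and the
projection formula for $p_2$.
\end{proof}

\subsection{The limit of small twists}
The lemma in this subsection is used only in the general type case. Recall that
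a coherent sheaf $G$ on $Y$ is \textit{$M$-regular} if, for every $j>0$, the
support of $\hH^j(SG)$ has codimension greater than $j$ (see~\cite{PP3}).

\begin{lem}\label{lem:limit}
Suppose that $F\in D^b(Y)$ satisfies the following conditions:
\begin{enumerate}[(i)]
\item $F\tw{x\ell}$ is acyclic for every $x\in\mathbb{Q}_{>0}$;
\item $H^i(F\otimes\alpha)=0$ for all $i\ge 2$ and $\alpha\in\widehat{Y}$.
\end{enumerate}
Then $H^i(Y,F\otimes G)=0$ for all $i>0$ and every $M$-regular sheaf $G$.
\end{lem}
\begin{proof}
By (ii) and (\ref{nakayama}), we have $\hH^k(SF)=0$ for $k\ge 2$. We first show
that $T=\hH^1(SF)$ is a torsion sheaf, following an argument of
Hacon~\cite{Ha}.

Let $\Theta$ be an ample line bundle on $\widehat{Y}$, and define $V\in D^b(Y)$
by $(-1)^*SV=\Theta^{-1}$. By~\cite[Theorem~2.2, Proposition~3.11]{Mu}, $V$ is
a vector bundle, and there is an isogeny $\pi\colon\widehat{Y}\to Y$ such that
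$\pi^*V$ is a direct sum of copies of $\Theta$. Write
$c_1(\Theta)=\pi^*\epsilon$ with $\epsilon\in\NS(Y)_{\mathbb{Q}}$ ample. Since
$\epsilon-x\ell$ is ample for small $x>0$, condition (i) implies that
$F\tw{\epsilon}$ is acyclic. Hence $F\otimes V$ is acyclic. By
(\ref{parseval}) and Serre duality,
\begin{align*}
0=H^1(Y,F\otimes V)\cong H^{g+1}(\widehat{Y},SF\otimes\Theta^{-1})
\cong H^g(\widehat{Y},T\otimes\Theta^{-1})\cong\Hom(T,\Theta)^{\vee}.
\end{align*}
As $\Theta$ can be taken arbitrarily ample, $T$ has rank zero.

The complex $SF\otimes(-1)^*SG$ is an iterated extension of the objects
\begin{align*}
\mathcal{T}or_m\left(\hH^k(SF),(-1)^*\hH^j(SG)\right)[m-k-j],
\qquad k\le 1,\ j\ge 0,\ m\ge 0.
\end{align*}
Let $d$ be the dimension of the support of a non-zero such object. If $j\ge 1$,
then $d\le g-j-1$ by $M$-regularity. If $j=0$ and $k=1$, then $d\le g-1$ because
$T$ is torsion. If $j=0$ and $k\le 0$, then $d\le g$. In all cases
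$d+k+j-m\le g$, so the object has no hypercohomology in degrees greater than
$g$. The result follows from (\ref{parseval}).
\end{proof}

\section{Semipositivity of kernel bundles}\label{sec:semipos}
From here on, $a\colon X\to Y$ is an unramified morphism from a smooth
projective variety of dimension $n$. It is finite, and its normal bundle is the
vector bundle of rank $c=g-n$ defined by
\begin{align*}
0\to T_X\to a^*T_Y\to\nN\to 0.
\end{align*}
Since $T_Y$ is trivial, $\nN$ is globally generated and $\det\nN\cong\omega_X$.
In particular $\omega_X$ is nef. For $1\le k\le c$, we set
\begin{align}\label{def:Lambda}
\Lambda_k=\wedge^{c-k}\nN\,[k]\cong(\wedge^k\nN^{\vee}\otimes\omega_X)[k].
\end{align}

\subsection{Strong acyclicity and semipositivity}
A twisted complex on $X$ is a pair $G\tw{\eta}$ with $G\in D^b(X)$ and
$\eta\in\NS(Y)_{\mathbb{Q}}$. We call it \textit{acyclic} if
$(a_*G)\tw{\eta}$ is acyclic on $Y$. For a line bundle $B$ on $X$, we call
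$B\tw{\zeta}$ \textit{nef} if $c_1(B)+a^*\zeta$ is nef.

\begin{defi}\label{defi:semipos}
\begin{enumerate}[(i)]
\item A twisted complex $G\tw{\eta}$ on $X$ is \textit{strongly acyclic} if
\begin{align*}
G\tw{\eta}\otimes B\tw{\zeta}\otimes\Lambda_{k_1}\otimes\cdots\otimes
\Lambda_{k_r}
\end{align*}
is acyclic for all nef $B\tw{\zeta}$, all $r\ge 0$ and all $1\le k_i\le c$.
\item A twisted complex $E\tw{\xi}$ on $X$ is \textit{semipositive} if its
tensor product with every strongly acyclic twisted complex is strongly acyclic.
\end{enumerate}
\end{defi}

A strongly acyclic twisted complex is acyclic, as we may take
$B\tw{\zeta}=\oO_X$ and $r=0$.

\begin{lem}\label{lem:formal}
Semipositivity is preserved by tensor products and, for a fixed twist, by
extensions and direct summands. The following are semipositive:
\begin{enumerate}[(i)]
\item nef twisted line bundles;
\item the objects $\Lambda_k$;
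\item $(a^*F)\tw{\xi}$, where $F\tw{\xi}$ is acyclic on $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Everything except (iii) follows from the definition. For (iii), we have
$a_*(a^*F\otimes G)\cong F\otimes a_*G$. So by Lemma~\ref{lem:tensor},
tensoring with $(a^*F)\tw{\xi}$ preserves acyclicity on $X$. Hence it also
preserves strong acyclicity.
\end{proof}

Strongly acyclic objects are supplied by the following variant of the
Le Potier-Sommese vanishing theorem. We recall its short proof.

\begin{prop}[{\cite[Section~1]{EL}}]\label{prop:LPS}
Let $W$ be a smooth projective variety and $P$ an ample line bundle on it. For
$1\le i\le r$, let $V_i$ be a globally generated vector bundle of rank $e_i$,
and let $0\le m_i\le e_i$. Then
\begin{align*}
H^q(W,\omega_W\otimes P\otimes\wedge^{m_1}V_1\otimes\cdots\otimes
\wedge^{m_r}V_r)=0\quad\mbox{for}\quad q>\sum_i(e_i-m_i).
\end{align*}
\end{prop}
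\begin{proof}
We may drop the factors with $m_i=0$. Let $f\colon Z\to W$ be the fiber product
of the projective bundles of one dimensional quotients of the $V_i$. The line
bundle $P'=\oO(m_1,\ldots,m_r)\otimes f^*P$ is ample. Set
$v=\dim W+\sum(m_i-1)$. By the Akizuki-Nakano theorem,
$H^q(Z,\Omega_Z^v\otimes P')=0$ for $q>\dim Z-v=\sum(e_i-m_i)$.

The bundle $\Omega_Z^v\otimes P'$ has a filtration whose factors are the
tensor products of $f^*(\Omega_W^{v_0}\otimes P)$ with the pull-backs of
$\Omega^{v_i}_{\mathbb{P}(V_i)/W}(m_i)$, where $v_0+\cdots+v_r=v$. By Bott's
formula, such a factor has zero derived push-forward unless $v_i\le m_i-1$ for
all $i\ge 1$. This forces $v_0=\dim W$ and $v_i=m_i-1$, and then the derived
push-forward is the vector bundle in the statement.
\end{proof}

\begin{cor}\label{cor:adjoint}
If $E\tw{\xi}$ is semipositive and $\epsilon\in\NS(Y)_{\mathbb{Q}}$ is ample,
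then $(\omega_X\otimes E)\tw{\xi+\epsilon}$ is acyclic.
\end{cor}
\begin{proof}
It is enough to show that $\omega_X\tw{\epsilon}$ is strongly acyclic. Let
$B\tw{\zeta}$ be nef. Choose an isogeny $\pi\colon Y'\to Y$ such that
$\pi^*(\epsilon+\zeta)$ is integral, and let $P$ be any line bundle of this
class. Let $W$ be a connected component of $X\times_Y Y'$. It is \'etale over
$X$, so $\omega_X|_W=\omega_W$. The line bundle $B|_W\otimes P|_W$ is ample,
because its class is the pull-back of $(c_1(B)+a^*\zeta)+a^*\epsilon$.
Proposition~\ref{prop:LPS} gives
\begin{align*}
H^q\Big(W,\omega_W\otimes B|_W\otimes P|_W\otimes
\bigotimes_{i=1}^r\wedge^{c-k_i}\nN|_W\Big)=0
\quad\mbox{for}\quad q>\sum_i k_i.
\end{align*}
In view of the shifts in (\ref{def:Lambda}) and flat base change, this is the
required acyclicity.
\end{proof}

\subsection{The derived fiber product}
Next we compare kernel bundles on $X$ with evaluation complexes on $Y$. Since
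$a$ is unramified, the diagonal $\Delta_X$ is an open and closed subscheme of
$X\times_Y X$. We write $X\times_Y X=\Delta_X\sqcup\Gamma$. The complex
\begin{align*}
\kK=(a\times a)^*\oO_{\Delta_Y}\in D^b(X\times X)
\end{align*}
is supported on this disjoint union. So it splits as $\kK=\kK'\oplus\kK''$,
where $\kK'$ is supported on $\Delta_X$ and $\kK''$ on $\Gamma$. If $a$ is a
closed embedding, then $\kK''=0$. The following is the usual excess
intersection formula.

\begin{lem}\label{lem:excess}
We have $\hH^{-k}(\kK')\cong\Delta_{X*}(\wedge^k\nN^{\vee})$ for $k\ge 0$.
\end{lem}
\begin{proof}
Set $\delta_X=\delta\circ(a\times a)$, so that $\kK=\delta_X^*\mathbb{C}_0$.
Choose an open neighborhood $U$ of $0\in Y$ and functions $u_1,\ldots,u_g$ on
$U$ which generate $I_0|_U$. On the neighborhood
$\delta_X^{-1}(U)\setminus\Gamma$ of $\Delta_X$, the functions
$f_i=\delta_X^*u_i$ generate the ideal $I=I_{\Delta_X}$, and $\kK'$ is their
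Koszul complex. The surjection $\oO_X^{\oplus g}\to I/I^2$ given by the $f_i$
is identified with $a^*\Omega_Y\to\Omega_X$, whose kernel is $\nN^{\vee}$.

Reduction of relations modulo $I$, and multiplication in the Koszul algebra,
define maps
\begin{align*}
\hH^{-1}(\kK')\to\nN^{\vee},\qquad
\wedge^k\hH^{-1}(\kK')\to\hH^{-k}(\kK')
\end{align*}
of sheaves on $\Delta_X$. Locally, an invertible matrix of functions transforms
$(f_1,\ldots,f_g)$ into a regular sequence of length $n$ followed by $c$ zeros.
In this form both maps are clearly isomorphisms.
\end{proof}

\begin{prop}\label{prop:triangle}
Let $E$ be a vector bundle on $X$ such that $F=\omega_X\otimes E$ is globally
generated and has no higher cohomology. Then there is a distinguished triangle
\begin{align}\label{tri:key}
a^*J_{a_*F}\to M_F\to C_F'\oplus C_F''
\end{align}
where $C_F'$ is an iterated extension of the objects $\Lambda_k\otimes E$ for
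$1\le k\le c$, and $C_F''$ is a direct summand of $a^*a_*F$.
\end{prop}
\begin{proof}
The restriction map $\oO_{X\times X}\to\oO_{\Delta_X}$ factors as
\begin{align*}
\oO_{X\times X}\to\kK\to\hH^0(\kK')=\oO_{\Delta_X}.
\end{align*}
By the octahedral axiom, we obtain a distinguished triangle
\begin{align}\label{tri:kernels}
(a\times a)^*I_{\Delta_Y}\to I_{\Delta_X}\to\tau_{\le -1}\kK'\oplus\kK''.
\end{align}
Let $\Phi_Q$ be the integral functor with kernel $Q$, from the first factor to
the second. For $Q\in D^b(Y\times Y)$, base change and the projection formula
give
\begin{align*}
\Phi_{(a\times a)^*Q}(F)\cong a^*\Phi_Q(a_*F).
\end{align*}
We apply to $F$ the functors given by the terms of (\ref{tri:kernels}). The
first term gives $a^*J_{a_*F}$. The second gives $M_F$, by the assumptions on
$F$. By Lemma~\ref{lem:excess}, the object
$C_F'=\Phi_{\tau_{\le -1}\kK'}(F)$ is an iterated extension of
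\begin{align*}
(\wedge^k\nN^{\vee}\otimes F)[k]\cong\Lambda_k\otimes E,\qquad 1\le k\le c.
\end{align*}
Finally, $C_F''=\Phi_{\kK''}(F)$ is a direct summand of
$\Phi_{\kK}(F)\cong a^*a_*F$.
\end{proof}

\subsection{Semipositivity after taking kernels}
We can now describe the effect of the operation (\ref{intro:op}).

\begin{thm}\label{thm:inherit}
Let $s,t\in\mathbb{Q}_{>0}$ satisfy $\beta\cdot(1/s+1/t)<1$. Let $E$ be a vector
bundle on $X$ such that $E\tw{-s\ell}$ is semipositive, and set
$F=\omega_X\otimes E$. Then:
\begin{enumerate}[(i)]
\item $F$ is acyclic and globally generated;
\item $J_{a_*F}\tw{t\ell}$ is acyclic, and $C_F'\oplus C_F''$ is semipositive;
\item $M_F\tw{t\ell}$ is semipositive.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a rational number $0<s'<s$ with $\beta\cdot(1/s'+1/t)<1$. Note that
$s'>\beta$. By Corollary~\ref{cor:adjoint}, both $F$ and $F\tw{-s'\ell}$ are
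acyclic.

(i) For $y\in Y$, the complex
\begin{align*}
a_*F\otimes I_y=(a_*F)\tw{-s'\ell}\otimes I_y\tw{s'\ell}
\end{align*}
is acyclic by Lemma~\ref{lem:tensor}. Hence $H^0(a_*F)$ surjects onto
$H^0(a_*F\otimes\mathbb{C}_y)$, which is the ordinary fiber of $a_*F$ at $y$.
Thus $a_*F$ is globally generated. Since $a$ is finite, so is $F$.

(ii) The first assertion is Lemma~\ref{lem:J}, applied with $s'$ in place of
$s$. For the second we use Lemma~\ref{lem:formal}. The bundle
$E=E\tw{-s\ell}\otimes\oO_X\tw{s\ell}$ is semipositive, hence so are
$\Lambda_k\otimes E$ and $C_F'$. Since $a_*F$ is acyclic, $a^*a_*F$ is
semipositive, hence so is its summand $C_F''$.

(iii) By (ii) and Lemma~\ref{lem:formal}, the two outer terms of
(\ref{tri:key}) are semipositive after twisting by $t\ell$. Therefore so is the
middle term.
\end{proof}

\section{Syzygies of adjoint bundles}\label{sec:syz}
In this section $D$ is a line bundle on $X$ such that $D\tw{-\ell}$ is nef, and
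$L=\omega_X\otimes D$. Since $a$ is finite and $\omega_X$ is nef, $L$ is ample.

\subsection{Vanishing of Koszul cohomology}

\begin{prop}\label{prop:vanish}
Let $j\ge 0$ and $h\ge 1$ be integers with $\beta<h/(j+h)$. Then $L$ is
globally generated, and $H^i(X,M_L^{\otimes j}\otimes L^h)=0$ for all $i>0$.
\end{prop}
\begin{proof}
The assumption says that $\beta<1$ and $j\beta/(1-\beta)<h$. So there is a
rational number $t>\beta/(1-\beta)$ with $jt<h$. Then $\beta\cdot(1+1/t)<1$. By
Theorem~\ref{thm:inherit} with $E=D$ and $s=1$, the line bundle $L$ is globally
generated and $M_L\tw{t\ell}$ is semipositive. We have
\begin{align*}
M_L^{\otimes j}\otimes L^h
=\omega_X\tw{(h-jt)\ell}\otimes\left(M_L\tw{t\ell}\right)^{\otimes j}
\otimes(\omega_X^{h-1}\otimes D^h)\tw{-h\ell}.
\end{align*}
The last factor is nef, so this is acyclic by Corollary~\ref{cor:adjoint}.
\end{proof}

When $L$ is globally generated, $K_{p,q}(X,L)$ is the cokernel of the map on
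global sections induced by the surjection in
\begin{align*}
0\to\wedge^{p+1}M_L\otimes L^{q-1}\to\wedge^{p+1}H^0(L)\otimes L^{q-1}
\to\wedge^pM_L\otimes L^q\to 0
\end{align*}
(see~\cite[Section~1]{EL}). In characteristic zero an exterior power is a
direct summand of a tensor power, so we have an injection
\begin{align}\label{koszul:inj}
K_{p,q}(X,L)\hookrightarrow H^1(X,M_L^{\otimes(p+1)}\otimes L^{q-1}).
\end{align}
Taking $j=p+1$ and $h=q-1$ in Proposition~\ref{prop:vanish}, we obtain:

\begin{cor}\label{cor:Kpq}
If $p\ge 0$, $q\ge 2$ and $\beta<(q-1)/(p+q)$, then $K_{p,q}(X,L)=0$.
\end{cor}

\subsection{The Koszul property}
We use iterated kernel bundles, as in~\cite{Pa1}.

\begin{prop}\label{prop:Koszul}
If $\beta\le 1/4$, then $R=R(L)$ is a Koszul algebra.
\end{prop}
\begin{proof}
We construct vector bundles $E_h$ and rational numbers $s_h>1/2$ such that
$E_h\tw{-s_h\ell}$ is semipositive, starting from $E_0=D$ and $s_0=1$. Given
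$E_h$ and $s_h$, we have $1/s_h<2$. So there is a rational number $0<t<1/2$
with $1/s_h+1/t<4$. By Theorem~\ref{thm:inherit}, the bundle
$F_h=\omega_X\otimes E_h$ is globally generated and $M_{F_h}\tw{t\ell}$ is
semipositive. We set
\begin{align*}
E_{h+1}=M_{F_h}\otimes D,\qquad s_{h+1}=1-t,
\end{align*}
and these have the required properties.

We have $F_0=L$ and $F_{h+1}=M_{F_h}\otimes L$. By
Corollary~\ref{cor:adjoint}, $H^1(F_h\otimes L^j)=0$ for all $h,j\ge 0$.
Consider the graded $R$-modules $Q_h=\bigoplus_{j\ge 0}H^0(F_h\otimes L^j)$.
For $j\ge 1$, the sequence
\begin{align*}
0\to F_{h+1}\otimes L^{j-1}\to H^0(F_h)\otimes L^j\to F_h\otimes L^j\to 0
\end{align*}
is exact on global sections. For $j=0$, the surjection is an isomorphism on
global sections. Hence we have exact sequences of graded modules
\begin{align*}
0\to Q_{h+1}(-1)\to H^0(F_h)\otimes R\to Q_h\to 0.
\end{align*}
Since $Q_0(-1)=R_{>0}$, they splice to a linear free resolution of the residue
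field of $R$.
\end{proof}

\subsection{Varieties of general type}
To reach the case $\beta=1/(p+2)$, we need the following known consequence of
the Chen-Jiang decomposition.

\begin{lem}\label{lem:Mreg}
If $X$ is of general type, then $a_*\omega_X$ is $M$-regular.
\end{lem}
\begin{proof}
By~\cite{CJ} (see also~\cite[Theorem~A]{PPS}), there is a decomposition
\begin{align*}
a_*\omega_X\cong\bigoplus_i q_i^*G_i\otimes\alpha_i,
\end{align*}
where $q_i\colon Y\to Y_i$ is a surjective homomorphism with connected fibers,
$G_i$ is a non-zero $M$-regular sheaf on $Y_i$, and $\alpha_i$ is a torsion line
bundle. It is enough to show that each $q_i$ is an isomorphism.

As $a$ is finite, every non-zero subsheaf of $a_*\omega_X$ has support $a(X)$.
So $a(X)$ is invariant under translation by $\ker q_i$. If $\ker q_i\neq 0$,
there is a non-zero invariant vector field on $Y$ tangent to $a(X)$. Its image
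in $H^0(\nN)$ vanishes at a general point of $X$, hence everywhere. It therefore
defines a non-zero section of $T_X$. This is impossible, since a variety of
general type has a finite automorphism group.
\end{proof}

\begin{prop}\label{prop:boundary}
Suppose that $X$ is of general type, that $D=a^*H$ with $c_1(H)=\ell$, and that
$\beta\le 1/(p+2)$. Then $K_{p,2}(X,L)=0$.
\end{prop}
\begin{proof}
Theorem~\ref{thm:inherit} applies with $E=D$, $s=1$ and any rational number
$t>1/(p+1)$. Set $J=J_{a_*L}$ and $C=C_L'\oplus C_L''$. For all such $t$, the
twisted complex $J\tw{t\ell}$ is acyclic, while $(a^*J)\tw{t\ell}$,
$M_L\tw{t\ell}$ and $C$ are semipositive. We fix one such $t$ with $pt<1$.

We first reduce to a statement on $Y$. By (\ref{tri:key}), the cone of
$(a^*J)^{\otimes(p+1)}\to M_L^{\otimes(p+1)}$ is an iterated extension of the
objects
\begin{align*}
C_i=(a^*J)^{\otimes i}\otimes C\otimes M_L^{\otimes(p-i)},\qquad 0\le i\le p.
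\end{align*}
Each $C_i\tw{pt\ell}$ is semipositive. Hence
\begin{align*}
C_i\otimes L=\omega_X\tw{(1-pt)\ell}\otimes C_i\tw{pt\ell}\otimes D\tw{-\ell}
\end{align*}
is acyclic by Corollary~\ref{cor:adjoint}. It follows that
$H^1(M_L^{\otimes(p+1)}\otimes L)$ is a quotient of
\begin{align}\label{remaining}
H^1(X,(a^*J)^{\otimes(p+1)}\otimes L)\cong H^1(Y,F\otimes a_*\omega_X),
\qquad F=J^{\otimes(p+1)}\otimes H.
\end{align}

We check that $F$ satisfies the conditions of Lemma~\ref{lem:limit}. For
$x\in\mathbb{Q}_{>0}$, we have
\begin{align*}
F\tw{x\ell}=\left(J\left\langle\frac{1+x}{p+1}\,\ell\right\rangle\right)
^{\otimes(p+1)}\otimes H\tw{-\ell},
\end{align*}
which is acyclic by Lemma~\ref{lem:tensor}. This is condition (i). Next,
\begin{align*}
F'=J^{\otimes p}\otimes H=(J\tw{t\ell})^{\otimes p}\otimes H\tw{-pt\ell}
\end{align*}
is acyclic because $pt<1$. By (\ref{tri:J}) there is a distinguished triangle
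\begin{align*}
F\to H^0(L)\otimes F'\to a_*L\otimes F'.
\end{align*}
Its last two terms are acyclic, by Lemma~\ref{lem:tensor} and the acyclicity of
$a_*L$. This gives condition (ii).

By Lemmas~\ref{lem:limit} and~\ref{lem:Mreg}, the group (\ref{remaining})
vanishes. We conclude by (\ref{koszul:inj}).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:intro} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le i\le p$ and $q\ge 2$, we have
\begin{align*}
\frac{q-1}{i+q}\ge\frac{1}{p+2},
\end{align*}
with equality only for $(i,q)=(p,2)$. So (i) follows from
Corollary~\ref{cor:Kpq}. Statement (ii) is Proposition~\ref{prop:Koszul}. In
(iii), Corollary~\ref{cor:Kpq} gives the vanishing of all the required groups
except $K_{p,2}(X,L)$, and this one vanishes by
Proposition~\ref{prop:boundary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
For $m\ge 1$ and $\ell=m\,c_1(A)$, we have $\beta(\ell)\le 1/m$ by
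(\ref{beta:le1}). Parts (i) and (ii) follow from Theorem~\ref{thm:main} with
$D=a^*A^m\otimes B$, for $m=p+3$ and $m=4$ respectively. Part (iii) follows by
taking $H=A^{p+2}$. Finally, Conjecture~\ref{conj:Mukai} for $(X,a^*A)$ is
obtained from (i) by replacing $B$ with $B\otimes a^*A^{n-1}$.
\end{proof}

\section{Applications and examples}\label{sec:exam}
We end with a class of varieties on which Conjecture~\ref{conj:Mukai} holds for
every polarization, and with the examples announced in the introduction.

\subsection{Subvarieties of small codimension}

\begin{cor}
Let $Y$ be an abelian variety of dimension $g$ and Picard number one, and let
$X\subset Y$ be a smooth subvariety with $2\dim X\ge g+2$. Then
$\omega_X\otimes A^{p+3}\otimes B$ satisfies $N_p$ for every ample line bundle
$A$ and every nef line bundle $B$ on $X$.
\end{cor}
\begin{proof}
The abelian variety $Y$ is simple. So by Sommese's theorem~\cite{So}, we have
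$\pi_j(Y,X)=0$ for $j\le 2\dim X-g+1$, in particular for $j\le 3$. Hence
restriction is an isomorphism on $H^1(-,\mathbb{Z})$ and $H^2(-,\mathbb{Z})$. By
Hodge theory and the exponential sequence, $\Pic(Y)\cong\Pic(X)$. Since $Y$ has
Picard number one, the extension of $A$ to $Y$ is ample, and
Theorem~\ref{thm:intro} (i) applies.
\end{proof}

\subsection{Sharpness}

\begin{exam}
Let $E$ be an elliptic curve, and let $X'$ be a smooth subvariety or a point of
a polarized abelian variety $(Y',A')$. Take
\begin{align*}
X=E\times X'\subset Y=E\times Y',\qquad A=\oO_E(0_E)\boxtimes A'.
\end{align*}
The line bundle $L=\omega_X\otimes A^{p+2}|_X$ has degree $p+2$ on
$E\times\{x'\}$. For $p=0$ it is not very ample. Suppose that $p\ge 1$ and that
$L$ is very ample. Then $E\times\{x'\}$ spans a $\mathbb{P}^{p+1}$, and a
general hyperplane of this span is a $p$-plane meeting $X$ in exactly $p+2$
points. This is incompatible with $N_p$ by~\cite[Theorem~1.1]{EGHP}.

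So the exponent in Theorem~\ref{thm:intro} (i) is optimal, and (iii) fails
without the general type assumption. Since a Koszul algebra is quadratic, the
case $p=1$ shows that the exponent in (ii) is optimal too.
\end{exam}

\begin{exam}
Let $X$ be a smooth symmetric theta divisor in a principally polarized abelian
variety $Y$ of dimension $g\ge 2$, and let $A=\oO_Y(X)$. Then $X$ is of general
type and $\omega_X\otimes A|_X=A^2|_X$. Since $H^1(Y,A)=0$, all sections of this
line bundle extend to $Y$. So the morphism it defines identifies $x$ with $-x$.
Thus the exponent in Theorem~\ref{thm:intro} (iii) is optimal for $p=0$. We do
not know whether it is optimal for $p\ge 1$.
\end{exam}

\begin{rmk}
The surface in~\cite[Theorem~1.1]{CP} is a product $C\times E$ of a curve of
genus two and an elliptic curve, so it embeds in $J(C)\times E$. It carries an
ample line bundle $A$ such that $\omega_{C\times E}\otimes A^5$ fails $N_0$.
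Hence Theorem~\ref{thm:intro} (i) does not extend to arbitrary ample line
bundles on subvarieties of abelian varieties, even with the exponent $n+2+p$.
\end{rmk}

\end{document}
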